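\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\tS}{\widetilde{S}}

\begin{document}

\title{Cyclic Gerstenhaber-Schack cohomology from a monoidal functor}
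\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fiorenza and Kowalzig that the diagonal Gerstenhaber-Schack complex of a Hopf algebra with invertible antipode is an operad with multiplication, and a cyclic one in the presence of a modular pair in involution. No finiteness is assumed. The complex is identified with the deformation complex of a monoidal functor, defined on pairs consisting of a module and a comodule. Operadic composition then becomes composition of linear maps, and the cyclic operator becomes transposition with respect to invariant forms. The same description gives the cylindrical structure on the bicomplex, and shows that the Gerstenhaber bracket is zero in cohomology in every dimension and characteristic.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Aims and objectives}
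The deformations of a bialgebra $H$ are studied by means of a bicomplex with entries $\Hom(H^{\ot p},H^{\ot q})$, due to Gerstenhaber and Schack \cite{GS}, which combines the Hochschild complex of the algebra with the Cartier complex of the coalgebra. Its cohomology $H^\bullet_{GS}(H,H)$ can be computed on the diagonal $p=q$. Since the higher structures on Hochschild cohomology come from an operad, one would like to have an operad here as well.

Fiorenza and Kowalzig \cite{FK} found one, for any Hopf algebra with invertible antipode, and showed that it is cyclic if the antipode is involutive. Their proof, the only one we know of, starts from explicit formulae for the partial compositions and the cyclic operator and verifies the axioms in Sweedler notation. This takes several pages, with a number of Sweedler indices that grows with the arity. Two of the axioms are left to the reader, and the extension to modular pairs in involution is stated without proof.

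The aim of this article is to obtain the same structures without these computations. We let a cochain act on modules and comodules. The identity of $H$ then acts as
\[
W\colon M\ot X\to M\ot X,\qquad m\ot x\mapsto x_{(-1)}m\ot x_{(0)},
\]
and this operator makes $F(M,X)=M\ot X$ a monoidal functor. The natural endomorphisms of the tensor powers of a monoidal functor always form an operad with multiplication, so only the cofaces have to be compared, which takes two lines. For the cyclic structure, two facts are needed: an operator can be moved from one side of an invariant form to the other, and an invariant form in \emph{two} variables remains invariant when the variables are exchanged. The axioms in all arities follow by grouping tensor factors.

Several ingredients have a history. The deformation complex of a monoidal functor and its bracket are due to Davydov \cite{Da} and to Crane and Yetter \cite{CY,Ye}; see \cite{BD} for its higher structures. For the forgetful functor on modules one gets the cobar operad of \cite{GS}, whose cyclic structure was established by Menichi \cite[\S5]{Me}. If $H$ is finite dimensional, twisting by $W$ is dual to the description of the Drinfel'd double as a cocycle deformation of a tensor product \cite{DT}, and in that case the double was used in \cite{FS} to put a bracket on $H^\bullet_{GS}(H,H)$. Reading off a cyclic operator from an invariant form goes back to the cyclic endomorphism operad \cite{GK} and to the invariant traces of Connes and Moscovici \cite{CM}. What we add is the identification of the diagonal complex of an arbitrary $H$ with the complex of $F$, and the proofs that result from it.

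\subsection{Main results}
The terminology is recalled in Appendix \ref{app}. The main theorem of \cite{FK}, stated there as Theorems B and C, is proved in Theorems \ref{operad} and \ref{cyclic} and Corollary \ref{BV}:

\begin{introthm}\label{A}
Let $H$ be a Hopf algebra with invertible antipode $S$, of any dimension, over any field.
\begin{enumerate}
\item The diagonal Gerstenhaber-Schack complex is the complex of an operad with multiplication. Hence $H^\bullet_{GS}(H,H)$ is a Gerstenhaber algebra.
\item If $S^2=\id$, or more generally if $H$ has a modular pair in involution, this is a cyclic operad with multiplication. Hence $H^\bullet_{GS}(H,H)$ is a Batalin-Vilkovisky algebra.
\end{enumerate}
\end{introthm}

The whole proof is contained in \S\S\ref{sec:GS}--\ref{sec:higher}. As in \cite{FK}, the passage from operads to cohomology uses the general theorems quoted in Appendix \ref{app}. No result of \cite{FK} is used. The compositions and the cyclic operator are nevertheless exactly theirs, see Remarks \ref{sameoperad} and \ref{sametau}.

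The last two sections are complements. In \S\ref{sec:cyl} we recover \cite[Thm.~A]{FK}, now with modular pairs:

\begin{introthm}\label{B}
If $H$ has a modular pair in involution, its Gerstenhaber-Schack bicomplex is a cylindrical module, whose diagonal is the cocyclic module given by Theorem \ref{A}.
\end{introthm}

According to \cite[Thm.~D]{FK}, the bracket vanishes in cohomology for finite dimensional $H$ in characteristic zero. In \S\ref{sec:zero} we remove both restrictions, which also corrects an example in that paper:

\begin{introthm}\label{C}
For every Hopf algebra with invertible antipode over a field, the Gerstenhaber bracket of Theorem \ref{A} is zero on $H^\bullet_{GS}(H,H)$.
\end{introthm}

\subsection{Notation}
Throughout, $H$ is a Hopf algebra over a field $\K$, with counit $\varepsilon$ and invertible antipode $S$. Modules and comodules are left ones, and we write $\Delta(h)=h_{(1)}\ot h_{(2)}$ and $x\mapsto x_{(-1)}\ot x_{(0)}$ for coproducts and coactions. The symbols $\lact$ and $\ract$ stand for the left and right diagonal actions on a tensor product; on $\K$ both are given by $\varepsilon$. For $u=u^1\ot\cdots\ot u^p$, we put $|u|:=u^1\cdots u^p$ and denote by $u_{(1)}\ot u_{(2)}$ the coproduct of $u$ in the coalgebra $H^{\ot p}$. An operator defined on some factors of a tensor product is extended by the identity on the others, and permutations of tensor factors of vector spaces are not written.

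\section{Gerstenhaber-Schack cochains}\label{sec:GS}

\subsection{The bicomplex and its diagonal}
Put $C^{pq}:=\Hom(H^{\ot p},H^{\ot q})$ for $p,q\geq0$. This is a bi-cosimplicial vector space. Its \emph{outer} cofaces are given, for $f\in C^{pq}$, $u\in H^{\ot p}$ and $a\in H$, by
\begin{equation}\label{outer}
\begin{aligned}
(\delta^v_0f)(a\ot u)&=a\lact f(u), &\qquad (\delta^v_{p+1}f)(u\ot a)&=f(u)\ract a,\\
(\delta^h_0f)(u)&=|u_{(1)}|\ot f(u_{(2)}), & (\delta^h_{q+1}f)(u)&=f(u_{(1)})\ot|u_{(2)}|.
\end{aligned}
\end{equation}
We call the remaining structure maps \emph{inner}. For $1\leq i\leq p$, the maps $\delta^v_i$ and $\sigma^v_{i-1}$ insert the multiplication and the unit, respectively, into the $i$th input of $f$. For $1\leq i\leq q$, the maps $\delta^h_i$ and $\sigma^h_{i-1}$ apply $\Delta$ and $\varepsilon$ to its $i$th output.

\begin{dfn}
The \emph{diagonal complex} is the complex of the cosimplicial vector space $C^n_\diag:=C^{nn}$ with $\delta_i:=\delta^h_i\delta^v_i$ and $\sigma_j:=\sigma^h_j\sigma^v_j$.
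\end{dfn}

By the Eilenberg-Zilber theorem \cite{DP}, the diagonal and the total complex of a bi-cosimplicial vector space have the same cohomology. Here, this is $H^\bullet_{GS}(H,H)$.

\subsection{Cochains as natural operators}
Given modules $M_1,\dots,M_q$ and comodules $X_1,\dots,X_p$, with tensor products $M$ and $X$, let $f\in C^{pq}$ act on $M\ot X$ by
\[
\hat f(m\ot x^1\ot\cdots\ot x^p):=f(x^1_{(-1)}\ot\cdots\ot x^p_{(-1)})\,m\ot x^1_{(0)}\ot\cdots\ot x^p_{(0)},
\]
where $H^{\ot q}$ acts on $M$ factorwise.

\begin{lem}\label{yoneda}
The map $f\mapsto\hat f$ is a bijection from $C^{pq}$ to the linear endomorphisms of $M\ot X$ that are natural in all $M_j$ and $X_i$.
\end{lem}

\begin{proof}
Given a natural endomorphism $\varphi$, take all $M_j$ and $X_i$ equal to $H$ and put $f(u):=(\id\ot\varepsilon^{\ot p})\varphi(1^{\ot q}\ot u)$. This recovers $f$ from $\hat f$. For arbitrary $\varphi$, let $m=m^1\ot\cdots\ot m^q$ and $\lambda_i\in X_i^*$. Naturality for the module maps $H\to M_j$, $h\mapsto hm^j$, and the comodule maps $X_i\to H$, $x\mapsto x_{(-1)}\lambda_i(x_{(0)})$, shows that $\id\ot\lambda_1\ot\cdots\ot\lambda_p$ annihilates $(\varphi-\hat f)(m\ot X)$. Hence $\varphi=\hat f$.
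\end{proof}

For any module $M$ and comodule $X$, let $W_{M,X}(m\ot x):=x_{(-1)}m\ot x_{(0)}$. This natural operator has the inverse $m\ot x\mapsto S^{-1}(x_{(-1)})m\ot x_{(0)}$. It is the identity if $M$ or $X$ is the trivial (co)module $\K$, and by the definition of tensor products of (co)modules,
\begin{equation}\label{WW}
W_{M\ot N,X}=W_{N,X}W_{M,X},\qquad W_{M,X\ot Y}=W_{M,X}W_{M,Y}.
\end{equation}

Under Lemma \ref{yoneda}, the inner cofaces substitute a tensor product for one of the variables of $\hat f$, and the codegeneracies substitute $\K$. If $N$ and $Y$ denote the additional module and comodule, the formulae \eqref{outer} read
\begin{equation}\label{outerW}
\begin{aligned}
\widehat{\delta^v_0f}&=W_{M,Y}\,\hat f, &\qquad \widehat{\delta^v_{p+1}f}&=\hat f\,W_{M,Y},\\
\widehat{\delta^h_0f}&=\hat f\,W_{N,X}, & \widehat{\delta^h_{q+1}f}&=W_{N,X}\,\hat f.
\end{aligned}
\end{equation}

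\section{Higher structures on the diagonal complex}\label{sec:higher}

\subsection{The diagonal complex as an operad with multiplication}
Let $\cC$ be the product of the category of modules and the category of comodules. Its objects are pairs $P=(M,X)$; morphisms and tensor products are taken componentwise. Put $FP:=M\ot X$. If $Q=(N,Y)$ is a second pair, we write $W_{P,Q}:=W_{M,Y}$, so that the first index supplies the module and the second the comodule.

\begin{lem}\label{monoidal}
The natural isomorphisms $W_{P,Q}\colon F(P\ot Q)\to FP\ot FQ$ make $F$ a monoidal functor.
\end{lem}

\begin{proof}
They are identities if $P$ or $Q$ is the unit $(\K,\K)$. By \eqref{WW}, the two maps from $F(P\ot Q\ot R)$ to $FP\ot FQ\ot FR$ are $W_{P,Q}W_{Q,R}W_{P,R}$ and $W_{Q,R}W_{P,Q}W_{P,R}$. They agree because $W_{P,Q}$ and $W_{Q,R}$ act on different tensor factors.
\end{proof}

We use these isomorphisms to transport the tensor product of linear maps: for $\varphi\colon FP\to FP'$ and $\psi\colon FQ\to FQ'$, set
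\[
\varphi\bt\psi:=W_{P',Q'}^{-1}\,(\varphi\ot\psi)\,W_{P,Q}\colon F(P\ot Q)\to F(P'\ot Q').
\]
This product is associative by Lemma \ref{monoidal}, and $(\varphi\bt\psi)(\varphi'\bt\psi')=\varphi\varphi'\bt\psi\psi'$.

Let $\cO(n)$ be the space of natural endomorphisms $\varphi=(\varphi_{P_1,\dots,P_n})$ of $F(P_1\ot\cdots\ot P_n)$. For $\varphi\in\cO(p)$, $\psi\in\cO(q)$ and $1\leq i\leq p$, define
\begin{equation}\label{comp}
\varphi\circ_i\psi:=\varphi_{P_1,\dots,P_i\ot\cdots\ot P_{i+q-1},\dots,P_{p+q-1}}\,\big(\id\bt\psi_{P_i,\dots,P_{i+q-1}}\bt\id\big).
\end{equation}
In words: apply $\psi$ to a block of $q$ variables, then apply $\varphi$, treating the block as a single variable. An empty block is the unit object.

\begin{theorem}\label{operad}
With the compositions \eqref{comp} and the identity maps $e,\mathbf 1,\mu$ in arities $0,1,2$, the spaces $\cO(n)$ form an operad with multiplication. The maps
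\[
\Phi\colon C^n_\diag\to\cO(n),\qquad \Phi(f):=W_{P,P}^{-1}\,\hat f,\quad\text{where }P=P_1\ot\cdots\ot P_n,
\]
form an isomorphism of cosimplicial vector spaces.
\end{theorem}

\begin{proof}
If $\psi$ and $\xi$ are inserted into different inputs of $\varphi$, say with $\psi$ on the left, then either order of insertion gives $\varphi\,(\id\bt\psi\bt\id\bt\xi\bt\id)$. If $\xi$ is inserted into $\psi$ and $\psi$ into $\varphi$, either order gives $\varphi\,\big(\id\bt\psi(\id\bt\xi\bt\id)\bt\id\big)$. These are the associativity axioms. The axioms for $e$, $\mathbf 1$ and $\mu$ hold because these are identity maps.

The outer cofaces of $\cO$ are $\mu\circ_2\varphi=\id\bt\varphi$ and $\mu\circ_1\varphi=\varphi\bt\id$. The other structure maps, $\varphi\circ_i\mu$ and $\varphi\circ_ie$, substitute a tensor product or the unit for a variable. Now $\Phi$ is bijective by Lemma \ref{yoneda}, and it respects substitutions since $W_{P,P}$ depends only on the product $P$. For the outer cofaces, let $Q$ be the additional pair. By \eqref{WW} and \eqref{outerW},
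\begin{align*}
\Phi(\delta_0f)&=(W_{P,Q}W_{P,P}W_{Q,Q}W_{Q,P})^{-1}\,W_{P,Q}\,\hat f\,W_{Q,Q}W_{Q,P}=\id\bt\Phi(f),\\
\Phi(\delta_{n+1}f)&=(W_{Q,P}W_{Q,Q}W_{P,P}W_{P,Q})^{-1}\,W_{Q,P}W_{Q,Q}\,\hat f\,W_{P,Q}=\Phi(f)\bt\id,
\end{align*}
where the first line uses that $W_{Q,Q}$ and $\Phi(f)$ act on different factors.
\end{proof}

\begin{rem}\label{sameoperad}
Let $P$, $Q$, $R$ be the products of the pairs before, in, and after the block in \eqref{comp}. By \eqref{WW}, the composition transported to $C^\bullet_\diag$ is
\[
\widehat{f\circ_ig}=\hat f\;W_{P\ot Q,\,Q\ot R}^{-1}\;(\hat g\,W_{Q,R})\;W_{P,\,Q\ot R}.
\]
This is the composition law of \cite[Thm.~4.1]{FK}. From right to left, the four factors produce the terms that carry the Sweedler indices $1,\dots,i-1$, then $i$, then $i+1$, and finally $i+2$ in the formula given there. The multiplication corresponds to the cochain $a\ot b\mapsto\Delta(ab)$.
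\end{rem}

\subsection{The diagonal complex as a cyclic operad with multiplication}\label{sec:cyc}
Fix a \emph{modular pair in involution} \cite{CM}. This consists of a character $\chi$ and a grouplike element $\gamma$ with $\chi(\gamma)=1$, such that the algebra antihomomorphism $\tS(h):=\chi(h_{(1)})S(h_{(2)})$ satisfies
\[
\tS^2(h)=\gamma h\gamma^{-1}.
\]
If $S^2=\id$, one takes $\chi=\varepsilon$, $\gamma=1$, $\tS=S$. Note that $\tS(h_{(1)})h_{(2)}=\chi(h)1$.

Let $L\in\cC$ consist of the one-dimensional module given by $\chi$ and the one-dimensional comodule given by $\gamma$, so that $FL=\K$.

\begin{dfn}
An \emph{invariant form} on $P$ is a map $\omega=\alpha\ot\beta\colon FP\to\K$, where $(\alpha,\beta)\colon P\to L$ is a morphism in $\cC$.
\end{dfn}

By the antipode axioms, linear forms $\alpha$ on $M\ot N$ and $\beta$ on $X\ot Y$ define a morphism $(M,X)\ot(N,Y)\to L$ if and only if
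\begin{equation}\label{parts}
\begin{aligned}
\alpha(hm\ot m')&=\alpha\big(m\ot\tS(h)m'\big),\\
x_{(-1)}\,\beta(x_{(0)}\ot y)&=\gamma S^{-1}(y_{(-1)})\,\beta(x\ot y_{(0)}).
\end{aligned}
\end{equation}
These rules allow us to remove the first variable from any operator.

\begin{lem}\label{transpose}
For each $\varphi\in\cO(n+1)$ there is exactly one $\psi\in\cO(n)$ such that $\omega\varphi=\omega(\id\bt\psi)$ for all pairs $P_0,\dots,P_n$ and all invariant forms $\omega$ on $P_0\ot\cdots\ot P_n$.
\end{lem}

\begin{proof}
For a cochain $k$, put $(\pi_vk)(u):=k\big(\gamma S^{-1}|u_{(2)}|\ot u_{(1)}\big)$, and let $\pi_hk$ be $k$ followed by the map $b\ot z\mapsto\tS(b)\lact z$, where $b\in H$ is the first output. Set $\pi:=\pi_v\pi_h=\pi_h\pi_v$. For $k\in C^{n+1}_\diag$, the rules \eqref{parts} say that
\[
\omega\,\hat k=\omega\,\widehat{\pi k},
\]
with $\widehat{\pi k}$ acting on the factors $M\ot X$ of $(M,X):=P_1\ot\cdots\ot P_n$.

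This expression vanishes for all invariant forms only if $\pi k=0$. Indeed, if $X$ is finite dimensional, take $P_0=(M^*,X^*)$, with the action and coaction defined by requiring \eqref{parts} for the two evaluation maps. Then $\omega\,\widehat{\pi k}=0$ gives $\widehat{\pi k}=0$ on $M\ot X$. As every comodule is a union of finite dimensional ones, Lemma \ref{yoneda} gives $\pi k=0$.

Naturality of $W$ and $W_{L,L}=\chi(\gamma)=1$ imply $\omega\,\Phi(k)=\omega\,\hat k$. So for $\varphi=\Phi(k)$ and $\psi=\Phi(g)$, the condition of the lemma is equivalent to $\pi k=\pi\delta_0g$. From $(\delta_0g)(a\ot u)=a_{(1)}|u_{(1)}|\ot a_{(2)}\lact g(u_{(2)})$ we get
\[
(\pi\delta_0g)(u)=\tS|u_{(1)}|\lact g(u_{(2)})\;\chi\big(S^{-1}|u_{(3)}|\big).
\]
Since $\tS$ and $\chi S^{-1}$ are invertible for convolution, $\pi\delta_0$ is bijective. Hence there is exactly one solution $g$.
\end{proof}

The involution condition is needed only in the next lemma. Observe that $W_{P,Q}^{-1}W_{Q,P}$ is the map $F(Q\ot P)\to F(P\ot Q)$ that corresponds, under Lemma \ref{monoidal}, to the flip of $FQ$ and $FP$.

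\begin{lem}\label{flip}
If $\omega$ is an invariant form on $P\ot Q$, then $\omega\,W_{P,Q}^{-1}W_{Q,P}$ is an invariant form on $Q\ot P$.
\end{lem}

\begin{proof}
Let $P=(M,X)$, $Q=(N,Y)$ and $\omega=\alpha\ot\beta$. For $y\in Y$, abbreviate $S^{-1}(y_{(-1)})\ot y_{(0)}$ to $a\ot y_{(0)}$, and put
\[
\alpha'(m'\ot m):=\alpha(m\ot\gamma m'),\qquad \beta'(y\ot x):=\chi(a)\,\beta(x\ot y_{(0)}).
\]
Then $\alpha'$ is a module map, because
\[
\alpha'(hm'\ot m)=\alpha\big(m\ot\tS^2(h)\gamma m'\big)=\alpha'\big(m'\ot\tS(h)m\big).
\]
Next, $\tS(a_{(2)})\gamma a_{(1)}=\tS\big(\tS(a_{(1)})a_{(2)}\big)\gamma=\chi(a)\gamma$. Together with \eqref{parts} this gives
\[
y_{(-1)}x_{(-1)}\,\beta'(y_{(0)}\ot x_{(0)})=S(a_{(3)})\chi(a_{(2)})\gamma a_{(1)}\,\beta(x\ot y_{(0)})=\gamma\,\beta'(y\ot x),
\]
so $\beta'$ is a comodule map. Finally, the value of $\omega\,W_{P,Q}^{-1}W_{Q,P}$ on $m'\ot m\ot y\ot x$ is
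\begin{align*}
\alpha(am\ot x_{(-1)}m')\,\beta(x_{(0)}\ot y_{(0)})
&=\alpha'(a_{(1)}m'\ot a_{(2)}m)\,\beta(x\ot y_{(0)})\\
&=\alpha'(m'\ot m)\,\beta'(y\ot x).\qedhere
\end{align*}
\end{proof}

By Lemma \ref{transpose}, we can define a linear map $\tau\colon\cO(n)\to\cO(n)$ by requiring
\begin{equation}\label{tau}
\omega\,(\varphi\bt\id)=\omega\,(\id\bt\tau\varphi)
\end{equation}
for all invariant forms $\omega$ on all products $P_0\ot\cdots\ot P_n$. On cochains, $\tau=(\pi\delta_0)^{-1}\pi\delta_{n+1}$.

\begin{theorem}\label{cyclic}
The maps $\tau$ make $\cO\cong C^\bullet_\diag$ a cyclic operad with multiplication.
\end{theorem}

\begin{proof}
By \eqref{tau}, $\tau$ fixes identity maps, so $\tau\mu=\mu$. Let $\varphi\in\cO(p)$, $\psi\in\cO(q)$, $n=p+q-1$, and let $\omega$ be an invariant form on $P_0\ot\cdots\ot P_n$. We may apply \eqref{tau} to $\omega$ for any grouping of these factors into consecutive blocks.

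For $2\leq i\leq p$, let $\psi'=\id\bt\psi\bt\id$ act on the block $P_{i-1},\dots,P_{i+q-2}$, and treat this block as one variable. It is the $i$th variable of $\varphi$ and the $(i-1)$st of $\tau\varphi$, so
\[
\omega\big((\varphi\circ_i\psi)\bt\id\big)=\omega(\varphi\bt\id)\psi'=\omega(\id\bt\tau\varphi)\psi'=\omega\big(\id\bt(\tau\varphi\circ_{i-1}\psi)\big).
\]
Thus $\tau(\varphi\circ_i\psi)=\tau\varphi\circ_{i-1}\psi$.

For $i=1$ and $q\geq1$, apply \eqref{tau} first to $\varphi$, with $P_0\ot\cdots\ot P_{q-1}$ as one variable, and then to $\psi$, with $P_q\ot\cdots\ot P_n$ as one variable:
\[
\omega\big((\varphi\circ_1\psi)\bt\id\big)=\omega(\psi\bt\tau\varphi)=\omega\big(\id\bt(\tau\psi\circ_q\tau\varphi)\big).
\]
Thus $\tau(\varphi\circ_1\psi)=\tau\psi\circ_q\tau\varphi$.

Now let $\varphi\in\cO(n)$. Use Lemma \ref{monoidal} to regard $\omega$ as a form on $FP_0\ot\cdots\ot FP_n$, and let $\varphi^{[j]}$ denote $\varphi$ acting on the factors $FP_j,\dots,FP_{j+n-1}$, with indices modulo $n+1$. By Lemma \ref{flip}, every cyclic rotation of $\omega$ is invariant. Hence \eqref{tau} gives $\omega\varphi^{[j]}=\omega(\tau\varphi)^{[j+1]}$ for all $j$. After $n+1$ steps we have $\omega\varphi^{[1]}=\omega(\tau^{n+1}\varphi)^{[1]}$, and $\tau^{n+1}\varphi=\varphi$ by the uniqueness in Lemma \ref{transpose}.
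\end{proof}

The general results in Appendix \ref{app} now complete the proof of Theorem \ref{A}:

\begin{cor}\label{BV}
The cohomology $H^\bullet_{GS}(H,H)$ is a Gerstenhaber algebra. A modular pair in involution makes $C^\bullet_\diag$ a cocyclic module and $H^\bullet_{GS}(H,H)$ a Batalin-Vilkovisky algebra.
\end{cor}

\section{Cyclic structures on the bicomplex}\label{sec:cyl}

We keep the modular pair of \S\ref{sec:cyc}, and use the two halves of $\pi$ separately. The maps
\[
(\pi_v\delta^v_0g)(u)=\gamma S^{-1}|u_{(2)}|\lact g(u_{(1)}),\qquad(\pi_h\delta^h_0g)(u)=\tS|u_{(1)}|\lact g(u_{(2)})
\]
are bijections of $C^{pq}$. So we can set $\tau_v:=(\pi_v\delta^v_0)^{-1}\pi_v\delta^v_{p+1}$ and $\tau_h:=(\pi_h\delta^h_0)^{-1}\pi_h\delta^h_{q+1}$, that is,
\begin{equation}\label{tauvh}
\begin{aligned}
(\tau_vf)(u)&=|u_{(3)}|\gamma^{-1}\lact(\delta^v_{p+1}f)\big(\gamma S^{-1}|u_{(2)}|\ot u_{(1)}\big),\\
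(\tau_hf)(u)&=|u_{(1)}|\,\chi\big(S|u_{(2)}|\big)\lact(\pi_h\delta^h_{q+1}f)(u_{(3)}).
\end{aligned}
\end{equation}

\begin{theorem}\label{cylindrical}
With $\tau_v$ and $\tau_h$, the bicomplex $C^{\bullet\bullet}$ is a cylindrical module, and $\tau=\tau_v\tau_h$ on its diagonal.
\end{theorem}

\begin{proof}
Write $k\sim_hk'$ if $\pi_hk=\pi_hk'$, and $k\sim_vk'$ if $\pi_vk=\pi_vk'$. As in Lemma \ref{transpose}, this means that $\alpha\hat k=\alpha\hat k'$ for all module maps $\alpha$ to the module of $L$, respectively that $\beta\hat k=\beta\hat k'$ for all comodule maps $\beta$ to the comodule of $L$. Both relations are therefore preserved by the inner maps, which are substitutions. By \eqref{outerW} and naturality of $W$, each is also preserved by the outer cofaces of the other direction.

Fix one direction and drop it from the notation. For $f$ of degree $n$, the cochain $\tau f$ is characterised by $\delta_{n+1}f\sim\delta_0\tau f$. The cosimplicial identities give
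\begin{align*}
\delta_{n+2}\delta_0f&=\delta_0\delta_{n+1}f,\\
\delta_{n+2}\delta_if&=\delta_i\delta_{n+1}f\sim\delta_i\delta_0\tau f=\delta_0\delta_{i-1}\tau f &&(1\leq i\leq n+1),\\
\delta_n\sigma_jf&=\sigma_j\delta_{n+1}f\sim\sigma_j\delta_0\tau f=\delta_0\sigma_{j-1}\tau f &&(1\leq j\leq n-1),\\
\delta_n\sigma_0f&\sim\sigma_0\delta_0\tau f=\sigma_n\delta_{n+1}\tau f\sim\delta_0\sigma_{n-1}\tau^2f &&(n\geq1).
\end{align*}
These are the para-cocyclic relations \eqref{para}.

By the same characterisation, $\tau_v$ and $\tau_h$ commute with the cofaces and codegeneracies of the other direction. Moreover, $\tau_v$ preserves $\sim_h$: the kernel of $b\ot z\mapsto\tS(b)\lact z$ is stable under $\lact$ and $\ract$, and the values of $\tau_vf$ lie in the sub-bimodule generated by those of $f$. Hence $\tau_v$ commutes with $\tau_h$.

For $f\in C^{nn}$ we have
\[
\delta^v_{n+1}\delta^h_{n+1}f\sim_h\delta^v_{n+1}\delta^h_0\tau_hf\sim_v\delta^v_0\delta^h_0\tau_v\tau_hf,
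\]
and applying $\pi$ shows that $\tau_v\tau_h$ is the operator of Theorem \ref{cyclic}. So $\tau_v^{p+1}\tau_h^{q+1}$ is the identity for $p=q$. By \eqref{para} it commutes with all cofaces, and these embed any $C^{pq}$ into some $C^{nn}$. It is therefore the identity for all $p$ and $q$.
\end{proof}

\begin{rem}\label{sametau}
For $\chi=\varepsilon$ and $\gamma=1$, the formulae \eqref{tauvh} are those of $\tau_{\mathrm{alg}}$ and $\tau_{\mathrm{coalg}}$ in \cite[\S3]{FK}. Thus $\tau$ is the operator $\tau_\diag$ of that paper and defines the same cyclic Gerstenhaber-Schack cohomology.
\end{rem}

\section{The bracket in cohomology}\label{sec:zero}

No modular pair is assumed in this section. Brackets defined through extensions are known to vanish in braided categories \cite{Ta,He}. To reach the operadic bracket, we extend it to cohomology with coefficients and shift dimensions. For related uses of central objects as coefficients, see \cite{FK2,GHS}.

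Let $V$ be a Yetter-Drinfel'd module, that is, a module and comodule for which the natural maps
\[
c_M\colon V\ot M\to M\ot V,\qquad v\ot m\mapsto v_{(-1)}m\ot v_{(0)},
\]
are $H$-linear. They satisfy $c_{M\ot N}=c_Nc_M$ and $c_\K=\id$. Regarding $V$ as the pair $(V,\K)$, we obtain morphisms $c\colon V\ot P\to P\ot V$ in $\cC$.

Let $\cO_V(n)$ be the space of natural maps $F(P_1\ot\cdots\ot P_n)\to F(P_1\ot\cdots\ot P_n\ot V)$. For $\varphi$ in $\cO$ and $\xi$ in $\cO_V$, define $\xi\circ_i\varphi$ by \eqref{comp}. Define $\varphi\circ_i\xi$ by applying $\xi$ to its block $Q$, then $\varphi$ with $Q\ot V$ as $i$th variable, and finally moving $V$ to the right end by $Fc$. Composites of two elements of $\cO_V$ are zero.

This makes $\cO\oplus\cO_V$ an operad with multiplication $\mu$, functorially in $V$. Indeed, the argument of Theorem \ref{operad} applies, with one addition in the nested case where $\xi$ is innermost. There $V$ is moved to the right either in one step or in two, the first of which precedes $\varphi$. The results agree because $\varphi$ is natural and $c_{M\ot N}=c_Nc_M$. In particular, $\cO_V$ is a cochain complex, and $\cO_\K=\cO$.

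\begin{lem}\label{efface}
The functor $V\mapsto\cO_V$ is exact, and $H^0(\cO_V)$ consists of the vectors of $V$ that are invariant and coinvariant. Every $V$ embeds into a Yetter-Drinfel'd module $V'$ with $H^n(\cO_{V'})=0$ for all $n>0$.
\end{lem}

\begin{proof}
Consider the bi-cosimplicial space $C^{pq}_V:=\Hom(H^{\ot p},H^{\ot q}\ot V)$, cf.\ \cite{PS}. Its structure maps are those of \S\ref{sec:GS}, with $H$ acting trivially on $V$ from the right, except that
\[
(\delta^h_{q+1}f)(u)=c_H\big(f(u_{(1)})\ot|u_{(2)}|\big).
\]
The proofs of Lemma \ref{yoneda} and Theorem \ref{operad}, with $P\ot V$ in place of $P$ in the target, show that $f\mapsto W_{P\ot V,P}^{-1}\hat f$ identifies its diagonal with $\cO_V$. The only change is a left factor $c_N$ in the last formula of \eqref{outerW}, which passes through $W^{-1}$ by naturality. The first two assertions follow.

Embed the module $V$ into an injective module $I$. Let $V':=H\ot I$, with coaction $\Delta\ot\id$ and action $h(a\ot w):=h_{(1)}aS(h_{(3)})\ot h_{(2)}w$. This is a Yetter-Drinfel'd module, and the coaction of $V$ embeds $V$ into it. Change variables in $C^{pq}_{V'}=\Hom(H^{\ot p},H^{\ot q+1}\ot I)$ by
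\[
f'(u):=f(u_{(1)})\cdot|u_{(2)}|,
\]
where the dot is right multiplication on the last copy of $H$. The $q$th column becomes the Hochschild complex of $H^{\ot q+1}\ot I$ with the diagonal actions. The horizontal differential becomes $\sum_{i=0}^{q+1}(-1)^i\delta^h_i$, where $\delta^h_0$ is as in \eqref{outer} and each $\delta^h_i$ with $i\geq1$ applies $\Delta$ to the $i$th copy of $H$.

These formulae also make sense for $q=-1$. The rows augmented in this way are contracted by applying $(-1)^{q}\varepsilon$ to the last copy of $H$ in column $q$. The total cohomology is therefore that of the column $q=-1$. This column is $\Hom(H^{\ot\bullet},I)$, which computes $\Ext^\bullet_H(\K,I)$ and is acyclic in positive degrees.
\end{proof}

\begin{theorem}\label{zero}
The Gerstenhaber bracket on $H^\bullet_{GS}(H,H)$ is zero.
\end{theorem}

\begin{proof}
Represent a class by a normalised cocycle $\varphi$ in $\cO$, so that $\varphi\circ_ie=0$ for all $i$. The bracket of $\cO\oplus\cO_V$ gives a map $\{\varphi,-\}$ on $\cO_V$ which is natural in $V$ and commutes with the differential up to sign. We show by induction on $n$ that it is zero on $H^n(\cO_V)$ for all $V$.

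By Lemma \ref{efface}, a $0$-cocycle is the image of $e$ under a morphism $\K\to V$, and $\{\varphi,e\}=0$. For $n>0$, the connecting map $H^{n-1}(\cO_{V'/V})\to H^n(\cO_V)$ is surjective by the same lemma, and it commutes with $\{\varphi,-\}$ up to sign. This completes the induction. Now take $V=\K$.
\end{proof}

\begin{rem}
Given a modular pair in involution, Theorem \ref{zero} and \eqref{BVid} say that $B$ is a derivation of the cup product. Then $(f,g)\mapsto(-1)^{\deg f}Bf\smile Bg$ is a graded antisymmetric biderivation of degree $-2$, whose iterated brackets vanish since $B^2=0$. This is the $e_3$-algebra structure of \cite[Cor.~5.2]{FK}, now in any dimension and characteristic. We make no claim about this formula in the absence of such a pair.
\end{rem}

\begin{rem}
Theorem \ref{zero} disagrees with \cite[Ex.~4.5]{FK}, where the bracket of $1$-cocycles of an enveloping algebra is said to be nonzero in general. This case can be checked directly. A $1$-cocycle satisfies $\varphi_{P\ot Q}=\varphi_P\bt\id+\id\bt\varphi_Q$. From $(M,X)=(\K,X)\ot(M,\K)$, it is the sum of the action of some $z\in H$ on $M$ and of some $\lambda\in H^*$ on $X$. From $(M,X)=(M,\K)\ot(\K,X)$, this sum commutes with $W_{M,X}$. If $H$ is cocommutative, the action of $\lambda$ commutes with $W_{M,X}$, so $z$ is central. As $H^*$ is then commutative, any two $1$-cocycles commute, and their bracket, being their commutator, is zero.
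\end{rem}

\appendix

\section{Cocyclic modules and operads}\label{app}

\subsection{Para-cocyclic and cylindrical modules}
A \emph{para-cocyclic module} is a cosimplicial vector space with an operator $\tau$ in each degree such that, on elements of degree $n$,
\begin{equation}\label{para}
\tau\delta_0=\delta_{n+1},\qquad\tau\delta_i=\delta_{i-1}\tau,\qquad\tau\sigma_j=\sigma_{j-1}\tau,\qquad\tau\sigma_0=\sigma_{n-1}\tau^2
\end{equation}
for $i,j\geq1$. It is \emph{cocyclic} if $\tau^{n+1}=\id$ in degree $n$. A \emph{cylindrical module} \cite{GJ} has commuting para-cocyclic structures in two directions, with $\tau_v^{p+1}\tau_h^{q+1}=\id$ in bidegree $(p,q)$.

\subsection{Operads and Gerstenhaber algebras}
A (nonsymmetric) \emph{operad} consists of vector spaces $\cO(n)$, $n\geq0$, compositions $\circ_i\colon\cO(p)\ot\cO(q)\to\cO(p+q-1)$ for $1\leq i\leq p$, and a two-sided identity $\mathbf 1\in\cO(1)$. For $\psi\in\cO(q)$, one requires
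\[
(\varphi\circ_i\psi)\circ_j\xi=
\begin{cases}
\varphi\circ_i(\psi\circ_{j-i+1}\xi)&\text{if }i\leq j<i+q,\\
(\varphi\circ_{j-q+1}\xi)\circ_i\psi&\text{if }j\geq i+q.
\end{cases}
\]
A \emph{multiplication} is given by $\mu\in\cO(2)$ and $e\in\cO(0)$ with $\mu\circ_1\mu=\mu\circ_2\mu$ and $\mu\circ_1e=\mu\circ_2e=\mathbf 1$.

We use the following classical theorem \cite{GS,MS}; see also \cite[\S2]{Me}. An operad with multiplication is a cosimplicial vector space under
\[
\delta_0\varphi=\mu\circ_2\varphi,\qquad\delta_i\varphi=\varphi\circ_i\mu,\qquad\delta_{p+1}\varphi=\mu\circ_1\varphi,\qquad\sigma_{i-1}\varphi=\varphi\circ_ie,
\]
where $\varphi\in\cO(p)$ and $1\leq i\leq p$. Put $\varphi\{\psi\}:=\sum_i(-1)^{(q-1)(i-1)}\varphi\circ_i\psi$. The bracket
\[
\{\varphi,\psi\}:=\varphi\{\psi\}-(-1)^{(p-1)(q-1)}\psi\{\varphi\}
\]
is a graded Lie bracket of degree $-1$, and the differential is $\{\mu,-\}$ up to sign. Together with $\varphi\smile\psi:=(\mu\circ_2\psi)\circ_1\varphi$, it makes the cohomology a Gerstenhaber algebra.

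\subsection{Cyclic operads and Batalin-Vilkovisky algebras}
An operad with multiplication is \emph{cyclic} if it has linear maps $\tau\colon\cO(n)\to\cO(n)$ with $\tau^{n+1}=\id$, $\tau\mu=\mu$, and, for $\varphi\in\cO(p)$ and $\psi\in\cO(q)$,
\begin{align*}
\tau(\varphi\circ_i\psi)&=\tau\varphi\circ_{i-1}\psi&&(2\leq i\leq p,\ q\geq0),\\
\tau(\varphi\circ_1\psi)&=\tau\psi\circ_q\tau\varphi&&(p,q\geq1).
\end{align*}
By Menichi's theorem \cite[Thm.~1.4]{Me}, the cosimplicial space of such an operad is cocyclic, and Connes' operator $B$ makes its cohomology a Batalin-Vilkovisky algebra. That is, $B^2=0$ and, with a sign depending only on the degrees,
\begin{equation}\label{BVid}
\pm\{\varphi,\psi\}=B(\varphi\smile\psi)-B\varphi\smile\psi-(-1)^p\varphi\smile B\psi.
\end{equation}

\begin{thebibliography}{GHS}

\bibitem[BD]{BD} M.~Batanin and A.~Davydov, \emph{Cosimplicial monoids and deformation theory of tensor categories}, J. Noncommut. Geom. \textbf{17} (2023), 1167--1229.

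\bibitem[CM]{CM} A.~Connes and H.~Moscovici, \emph{Cyclic cohomology and Hopf algebra symmetry}, Lett. Math. Phys. \textbf{52} (2000), 1--28.

\bibitem[CY]{CY} L.~Crane and D.~Yetter, \emph{Deformations of (bi)tensor categories}, Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg. \textbf{39} (1998), 163--180.

\bibitem[Da]{Da} A.~Davydov, \emph{Twisting of monoidal structures}, arXiv:q-alg/9703001.

\bibitem[DT]{DT} Y.~Doi and M.~Takeuchi, \emph{Multiplication alteration by two-cocycles: the quantum version}, Comm. Algebra \textbf{22} (1994), 5715--5732.

\bibitem[DP]{DP} A.~Dold and D.~Puppe, \emph{Homologie nicht-additiver Funktoren. Anwendungen}, Ann. Inst. Fourier \textbf{11} (1961), 201--312.

\bibitem[FS]{FS} M.~Farinati and A.~Solotar, \emph{G-structure on the cohomology of Hopf algebras}, Proc. Amer. Math. Soc. \textbf{132} (2004), 2859--2865.

\bibitem[FK]{FK} D.~Fiorenza and N.~Kowalzig, \emph{Cyclic Gerstenhaber-Schack cohomology}, J. Noncommut. Geom. \textbf{16} (2022), 119--151. Statements and numbering are quoted from arXiv:1812.10447.

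\bibitem[FK2]{FK2} D.~Fiorenza and N.~Kowalzig, \emph{Brackets and products from centres in extension categories}, arXiv:2112.11552.

\bibitem[GHS]{GHS} A.~Gainutdinov, J.~Haferkamp, and C.~Schweigert, \emph{Davydov-Yetter cohomology, comonads and Ocneanu rigidity}, arXiv:1910.06094.

\bibitem[GS]{GS} M.~Gerstenhaber and S.~Schack, \emph{Algebras, bialgebras, quantum groups, and algebraic deformations}, Contemp. Math. \textbf{134} (1992), 51--92.

\bibitem[GJ]{GJ} E.~Getzler and J.~Jones, \emph{The cyclic homology of crossed product algebras}, J. Reine Angew. Math. \textbf{445} (1993), 161--174.

\bibitem[GK]{GK} E.~Getzler and M.~Kapranov, \emph{Cyclic operads and cyclic homology}, in: Geometry, topology, and physics, International Press, 1995, 167--201.

\bibitem[He]{He} R.~Hermann, \emph{Monoidal categories and the Gerstenhaber bracket in Hochschild cohomology}, Mem. Amer. Math. Soc. \textbf{243} (2016); arXiv:1403.3597.

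\bibitem[MS]{MS} J.~McClure and J.~Smith, \emph{A solution of Deligne's Hochschild cohomology conjecture}, Contemp. Math. \textbf{293} (2002), 153--193.

\bibitem[Me]{Me} L.~Menichi, \emph{Batalin-Vilkovisky algebras and cyclic cohomology of Hopf algebras}, $K$-Theory \textbf{32} (2004), 231--251.

\bibitem[PS]{PS} F.~Panaite and D.~\c{S}tefan, \emph{Deformation cohomology for Yetter-Drinfel'd modules and Hopf (bi)modules}, Comm. Algebra \textbf{30} (2002), 331--345.

\bibitem[Ta]{Ta} R.~Taillefer, \emph{Injective Hopf bimodules, cohomologies of infinite dimensional Hopf algebras and graded-commutativity of the Yoneda product}, J. Algebra \textbf{276} (2004), 259--279.

\bibitem[Ye]{Ye} D.~Yetter, \emph{Braided deformations of monoidal categories and Vassiliev invariants}, Contemp. Math. \textbf{230} (1998), 117--134.

\end{thebibliography}

\end{document}
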